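\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{Hawking radiation from Reissner--Nordstr\"om and Kerr--Newman black holes, uniformly up to extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar field of any mass and charge on any Kerr--Newman black hole, extremal or not. For every Hadamard state of polynomial growth, the average number of particles in a wave packet emitted at time $T$ is the sum of Hawking's term, a term counting the particles sent in from infinity, and an error $O(T^{-\infty})$. The error is uniform in the surface gravity down to zero, and the frequency and bandwidth of the packet may be as small as $T^{-1+\gamma}$. We also find the characteristic function of the emitted mode.

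In particular, the late spontaneous emission of an extremal black hole is purely superradiant. For a neutral field on the extremal Reissner--Nordstr\"om black hole it decays faster than any power of $T$, independently of the collapse, as conjectured by Gao.
\end{abstract}

\section{Introduction}

Hawking \cite{H} predicted that a black hole with surface gravity $\kappa$ radiates at the temperature $\kappa/2\pi$. Fredenhagen and Haag \cite{FH} proved this for the Schwarzschild black hole. They used the Hadamard singularity of the state and the fact that a time translation acts near the horizon as a dilation by $e^{-\kappa T}$. This dilation is lost when $\kappa=0$.

Eskin \cite{E} studied non-extremal and extremal Reissner--Nordstr\"om (RN) black holes in two space dimensions, using wave packets that concentrate at the horizon. He computed the limit of the particle number in two special vacua, both depending on the concentration parameter. In the extremal case he found that the part of the limit related to Hawking radiation is zero.

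Rigorous results for collapsing stars were obtained by Bachelot \cite{B} for Schwarzschild and by H\"afner \cite{Ha} for fermions on non-extremal Kerr--Newman. Alford \cite{A} treated a neutral massless field on non-extremal and extremal RN, with bounds on the rate of convergence. More recently H\"afner and Klein \cite{HK} constructed the Unruh state for bosonic Teukolsky fields on non-extremal Kerr, and Alves \cite{Al} adapted \cite{FH} to Vaidya spacetimes. For extremal RN, Gao \cite{G} found by geometrical optics that the particle number in a late packet decays faster than any power. He conjectured that this does not depend on the collapse. Superradiant emission of bosons was predicted in \cite{U,Gi} and computed formally for extremal RN in \cite{V,Z}.

We work in three space dimensions, on the whole Kerr--Newman family. Our wave packet is the exact solution
$$
C_T=\int h(\omega)e^{i\omega T}u_\omega\,d\omega ,
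$$
where $u_\omega$ is the mode that sends nothing into the black hole. The packet leaves for infinity at time $T$ with a profile $Ah$. Traced back to time $0$, it splits into a part at the horizon and an incoming part $C_\infty$. We prove that
\begin{equation}\label{main}
\langle N(C_T)\rangle=\int\frac{G(\omega)\,|Ah|^2}{e^{2\pi\nu/\kappa}-1}\,d\omega+\langle N(C_\infty)\rangle+O(T^{-\infty}).
\end{equation}
Here $G$ is the greybody factor and $\nu$ is the frequency measured from the superradiant bound. For $\kappa=0$ the Planck factor is replaced by its limit, which is $0$ for $\nu>0$ and $-1$ for $\nu<0$. The precise statement is Theorem \ref{thm}. To our knowledge the following features are new.

1) The formula is proved for charged, massive bosons on rotating and charged black holes, including the extremal ones. No stability of the wave equation is assumed.

2) The error is smaller than any power of $T$, uniformly in $\kappa\ge0$. Thus the late-time limit and the extremal limit commute.

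3) The frequency and the bandwidth may shrink like $T^{-1+\gamma}$, for any $\gamma>0$. This covers the thermal quanta $\nu\sim\kappa$ of a nearly extremal black hole as soon as $T\ge\kappa^{-1/(1-\gamma)}$, which is only slightly longer than the duration of such a quantum.

4) The state is any Hadamard state of polynomial growth, not necessarily quasi-free, and we determine the whole state of the emitted mode. This justifies the statistics derived formally in \cite{W,BM,PW} (cf.\ also \cite{BA}).

The background and the angular mode are fixed. We do not treat packets whose spectrum reaches $\omega=0$, the mass threshold or, when $\kappa=0$, the point $\nu=0$.

The splitting of the packet into two parts goes back to \cite{H,FH}. The further splitting of the horizon part by a Fourier transform in $r$ is used in \cite{J,E}. We add estimates of the modes that are uniform in $\kappa$, and a non-stationary phase argument that replaces the dilation when $\kappa$ is small.

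The paper is arranged as follows. In \S2 we describe the field and the states, and in \S3 we construct the packets. The horizon part is computed in \S4 for non-extremal black holes and in \S5 for extremal and nearly extremal ones. In \S6 we prove \eqref{main}. In \S7 we show that $\langle N(C_\infty)\rangle$ is negligible in the vacuum of a collapsing star.

\section{Elements of quantum field theory}

Take the mass of the black hole equal to $1$. Let $a^2+Q^2\le1$ and
$$
\Delta=r^2-2r+a^2+Q^2=(r-r_+)(r-r_-),\qquad \rho^2=r^2+a^2\cos^2\theta,
$$
$$
w=2r-Q^2,\qquad w_+=w(r_+)=r_+^2+a^2,\qquad \kappa=\frac{r_+-r_-}{2w_+}.
$$
With $\vartheta=dv-a\sin^2\theta\,d\varphi$, the electromagnetic potential is $-Qr\rho^{-2}\vartheta$ and the metric is
$$
ds^2=-\frac{\Delta}{\rho^2}\vartheta^2+2\vartheta\,dr+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\varphi-a\,dv\big)^2 .
$$
The RN metric is the case $a=0$. A field of charge $q$ and mass $\mu\ge0$ satisfies $Pu=0$, where
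\begin{equation}\label{P}
\rho^2P=\partial_r\Delta\partial_r+\partial_rX+X\partial_r+\nabla^2_{S^2}+2a\partial_v\partial_\varphi+a^2\sin^2\theta\,\partial_v^2-\mu^2\rho^2
\end{equation}
and $X=(r^2+a^2)\partial_v+a\partial_\varphi+iqQr$.

Put $t=v-r$, $x=r-r_+$, $y=(\theta,\varphi)$. The derivative $\partial_x$ is taken at fixed $t$. The Klein--Gordon (KG) product is
\begin{equation}\label{KG}
\langle u,u'\rangle_t=i\int(\bar u\,\mathcal Du'-\overline{\mathcal Du}\,u')\,dx\,dy,\qquad
\mathcal D=(\rho^2+w)\partial_t-w\partial_x+iqQr .
\end{equation}
The flux of the corresponding conserved current through $r=\mathrm{const}$ is
\begin{equation}\label{flux}
2\im\int\bar u\,(\Delta\partial_r+X)u\,dv\,dy .
\end{equation}

Fix $0<d\le1/10$. Fix $\tau>0$ so small that $r$ changes by less than $d$ along causal curves in the slab $\{|t|<2\tau,\ x>-4d\}$. Our spacetime is any spacetime that agrees with Kerr--Newman on this slab and on $\{t\ge0,\ x>0\}$, and in which $t$ extends to a Cauchy time function. Its earlier history is arbitrary.

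Let $\Phi$ be the field operator and $\Phi(F)=\int\bar F\,\Phi\,d\mathrm{vol}$. A state is a unit vector $\Psi$ in a regular representation of the Weyl relations, lying in the domain of the smeared fields (cf.\ \cite{Ge}). We make two assumptions on $\Psi$.

First, for each $M$ there are $c_M,j_M$ such that
\begin{equation}\label{H}
\|\Phi(e^{i\xi x}g)\Psi\|+\|\Phi(e^{-i\xi x}g)^*\Psi\|\le c_M(1+\xi)^{-M}\|g\|_{C^{j_M}}
\end{equation}
for all $\xi\ge0$ and $g\in C_0^\infty(|t|<\tau,\ |x|<3d)$.

Every Hadamard state satisfies \eqref{H}. Indeed, by the microlocal spectrum condition \cite{R,Ge}, $\Phi(e^{i\xi\psi}g)\Psi$ obeys such a bound unless $\nabla\psi$ is a past directed null vector somewhere on the support. The same holds for $\Phi(e^{i\xi\psi}g)^*\Psi$, with ``future'' in place of ``past''. Since $\rho^2\nabla x\cdot\nabla x=\Delta$ and $\rho^2\nabla x\cdot\nabla t=w>0$, the vector $\nabla x$ is future directed wherever it is null.

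Second, the state has polynomial growth: for some $j$,
\begin{equation}\label{G}
\|\Phi(F)\Psi\|+\|\Phi(F)^*\Psi\|\le c\sum_{|\alpha|\le j}\sup r^j|\partial^\alpha F|,\qquad F\in C_0^\infty(|t|<\tau,\ x>d/2).
\end{equation}

Let $\chi(t)$ be smooth, $\chi=0$ for $t\le-\tau/2$ and $\chi=1$ for $t\ge\tau/2$. For a smooth function $C$ on $|t|\le\tau$ with compact support in $x\ge-2d$, put
\begin{equation}\label{b}
b(C)=\int\chi'(t)\langle C,\Phi\rangle_t\,dt=i\Phi([P,\chi]C).
\end{equation}
When $PC=0$ this is the usual operator $\langle C,\Phi\rangle$. The average number of particles and the characteristic function are
$$
\langle N(C)\rangle=\|b(C)\Psi\|^2,\qquad \cW(C)=\big(\Psi,e^{i(b(C)+b(C)^*)}\Psi\big).
$$

Let $E_{\rm ret},E_{\rm adv}$ be the retarded and advanced inverses of $P$, and $E=E_{\rm ret}-E_{\rm adv}$. The commutation relations are
$$
[b(C),b(C')]=0,\qquad [b(C),b(C')^*]=\int\chi'\,\langle C,E[P,\chi]C'\rangle_t\,dt .
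$$
For $|t|<\tau$ we have
\begin{equation}\label{Ec}
E[P,\chi]C=C-E_{\rm ret}\,\chi PC-E_{\rm adv}(1-\chi)PC .
\end{equation}

Let $Z$ stand for $\partial_t$ and the rotation fields on $S^2$, and put
$$
\|C\|_{s,j}^2=\sum_{|\alpha|\le j}\int_{|t|<\tau}\int_{S^2}\|Z^\alpha C\|^2_{H^s(\mathbb R_x)}\,dy\,dt .
$$
The operators $E_{\rm ret},E_{\rm adv}$ map $H^s_{\rm comp}$ to $H^{s+1}_{\rm loc}$ \cite{DH}. The bounds are uniform in $a,Q$, since the coefficients of $P$ depend smoothly on these parameters. Taking $s=-1/2$, we get for $C$ supported in $|x|\le2d$
\begin{gather}
\big|[b(C),b(C)^*]\big|\le c\|C\|_{1/2,1}^2,\label{com1}\\
\Big|[b(C),b(C)^*]-\int\chi'\langle C,C\rangle_t\,dt\Big|\le c\|C\|_{1/2,1}\|PC\|_{-1/2,0}.\label{com2}
\end{gather}

Let $\hat C=\int e^{-i\xi x}C\,dx$, and let $\Pi^\pm$ be the projections on $\pm\xi>0$. Fix $\chi_1\in C_0^\infty(-2d,2d)$ equal to $1$ near $[-d,d]$. If $C$ is supported in $|x|\le d$, we write
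$$
C=C^++C^-,\qquad C^\pm=\chi_1(x)\Pi^\pm C .
$$
Insert the Fourier integral for $\Pi^\pm C$ in \eqref{b} and apply \eqref{H} for each $\xi$. The Sobolev inequality in $(t,y)$ and the Schwarz inequality in $\xi$ show that for each $M$ there is $j$ with
\begin{equation}\label{ann}
\|b(C^+)\Psi\|+\|b(C^-)^*\Psi\|\le c\|C\|_{-M,j}.
\end{equation}
The norms of $b(C^+)^*\Psi$ and $b(C^-)\Psi$ are then controlled by \eqref{com1}.

Let $\chi_0(x)=1$ for $x\le2d/3$ and $\chi_0=0$ for $x\ge d$. Using also \eqref{G}, we obtain for $C$ supported in $x\ge0$, and a fixed $j$,
\begin{equation}\label{cont}
\|b(C)\Psi\|+\|b(C)^*\Psi\|\le c\tn C,
\end{equation}
$$
\tn C=\|\chi_0C\|_{1/2,j}+\sum_{|\alpha|\le j}\sup r^j\big|\partial^\alpha\big((1-\chi_0)C\big)\big| .
$$
The Weyl relations and \eqref{cont} give $|\cW(C)-\cW(C')|\le c(1+\tn C)\tn{C-C'}$. Hence $\langle N(C)\rangle$ and $\cW(C)$ extend by continuity to the completion in this norm.

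\section{Construction of the wave packets}

Fix $m\in\mathbb Z$ and an index $\ell$. Let $S_\omega(y)$ be the $\ell$-th normalized eigenfunction, proportional to $e^{im\varphi}$, of
$$
-\nabla_{S^2}^2+a^2\omega^2\sin^2\theta+a^2\mu^2\cos^2\theta-2am\omega .
$$
Its eigenvalue $\Lambda$ is simple for fixed $m$, so $\Lambda$ and $S_\omega$ are smooth in $(a,\omega)$. Put
$$
K=(r^2+a^2)\omega-am-qQr,\qquad \nu=K(r_+)/w_+,\qquad V=\Lambda+\mu^2r^2,
$$
$$
\Theta=\int_3^r\frac K\Delta\,dr,\qquad r_*=\partial_\omega\Theta=\int_3^r\frac{r^2+a^2}{\Delta}\,dr,\qquad \sigma=\frac{dx}{dr_*}=\frac{\Delta}{r^2+a^2}.
$$
By \eqref{P}, the function $e^{-i\omega v}S_\omega R(r)$ solves $Pu=0$ when
\begin{equation}\label{Req}
(\Delta R')'-2iKR'-(iK'+V)R=0 .
\end{equation}
The substitution $R=e^{i\Theta}Y$ turns \eqref{Req} into the real equation
\begin{equation}\label{Yeq}
(\Delta Y')'+(K^2/\Delta-V)Y=0 .
\end{equation}

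Fix $0<\gamma<1$ and $L\ge2$. Let $T$ be large and $T^{\gamma-1}\le\e\le1$. Let $I$ be a closed interval such that
\begin{equation}\label{I}
|I|\le L\e,\qquad \max\big(\e,(1+L^{-1})\mu\big)\le\omega\le L\ \text{ and }\ |\nu|+\kappa\ge\e\ \text{ on }I .
\end{equation}
Let
\begin{equation}\label{h}
h\in C_0^\infty(I),\qquad |h^{(n)}|\le c_nT^L\e^{-n}\quad\text{for all }n .
\end{equation}
For a fixed black hole, every fixed $h\in C_0^\infty(\mu,\infty)$ is allowed if $\kappa>0$. If $\kappa=0$, its support must lie on one side of $\nu=0$. Antiparticles are covered by changing the sign of $q$.

From now on, constants may depend on $\gamma,L,\ell,m,q,\mu,d$, the cutoffs, and the constants in \eqref{H}, \eqref{G}, \eqref{h}. They do not depend otherwise on $a,Q,T,\e,I,h,\Psi$. A quantity is \emph{negligible} if it is $O(T^{-M})$ for every $M$, and $\simeq$ denotes equality up to a negligible term. The letter $p$ denotes exponents independent of the number of derivatives taken.

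The following lemma will be used both at the horizon and at infinity.

\begin{lemma}\label{ode}
Consider the equation
\begin{equation}\label{Feq}
(\tilde\Delta F')'-2i\tilde KF'-\tilde VF=0,\qquad \tilde\Delta=z(z+z_1),\quad 0\le z_1\le c .
\end{equation}
Let $\tilde K,\tilde V$ be holomorphic in a fixed disc about $z=0$, and bounded there with all derivatives in a parameter $\lambda$. Let $\tilde K$ be real for real $z$. Suppose that either $z_1\ge1/c$, or $|\tilde K(0)|\ge1/c$ for all $\lambda$. Then \eqref{Feq} has a solution with $F(0)=1$ that is bounded, with all derivatives in $z$ and $\lambda$, on an interval $[0,z_0]$. These bounds and $z_0$ depend only on the assumed bounds.
\end{lemma}

\begin{proof}
In the recursion for a formal solution $\sum F_nz^n$, the coefficient of $F_{n+1}$ is $(n+1)\big((n+1)z_1-2i\tilde K(0)\big)$. If $z_1\ge1/c$, its modulus is at least $(n+1)^2/c$. The Frobenius series and its $\lambda$-derivatives then converge in a fixed disc.

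In the second case the coefficient is still bounded below. So for each $M$ there is a polynomial $F^M$ with bounded coefficients that solves \eqref{Feq} up to $O(z^M)$. Choose $z_0$ so that $|\tilde K|\ge1/2c$ on $[0,z_0]$. For $f=F-F^M$ put $U_2=\tilde\Delta f'$ and $U_1=f-U_2/(2i\tilde K)$. Then \eqref{Feq} becomes
$$
U'=i\operatorname{diag}(0,2\tilde K/\tilde\Delta)\,U+\mathcal BU+O(z^M),
$$
where $\mathcal B$ is bounded with all derivatives. The singular term is skew-Hermitian, so it generates a unitary propagator. Volterra iteration from $U(0)=0$ gives a solution $U=O(z^{M+1})$. Since $\tilde\Delta\ge z^2$, each derivative in $z$ or $\lambda$ lowers this order by at most two. A solution of the homogeneous system that tends to $0$ at $z=0$ vanishes, by Gronwall's inequality. Hence $F$ does not depend on $M$, and the lemma follows by taking $M$ large.
\end{proof}

Let $\delta=\kappa+\min_I|\nu|$ and $\omega_1=\min I$. Both are at least $\e$, and $|\nu|\le c\delta$, $\omega\le c\omega_1$ on $I$.

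\emph{The near region $0<x\le z_0\delta$.} Put $z=x/\delta$, $\lambda=\omega/\delta$. Then \eqref{Req} takes the form \eqref{Feq}, with $\tilde K=K/\delta$ and $z_1=2w_+\kappa/\delta$. If $\kappa\ge\delta/2$, then $z_1\ge1$. Otherwise $|\tilde K(0)|\ge1/2$ on $I$. Thus \eqref{Req} has a solution with
\begin{equation}\label{Rest}
R(r_+)=1,\qquad |\partial_x^j\partial_\omega^nR|\le c_{jn}\delta^{-j-n}.
\end{equation}
Since \eqref{Yeq} is real, $Y=(4\pi w_+)^{-1/2}e^{i\Theta}\bar R$ solves it. We continue $Y$ to all $x>0$ and define
\begin{equation}\label{CT}
u_\omega=e^{-i\omega v+i\Theta}YS_\omega,\qquad C_T=\int h(\omega)e^{i\omega T}u_\omega\,d\omega\quad(x>0),
\end{equation}
with $C_T=0$ for $x\le0$. The Wronskian is constant, and letting $x\to0$ gives
\begin{equation}\label{Wr}
4\pi\im(\bar Y\Delta Y')=\nu .
\end{equation}
In the near region the phase in \eqref{CT} is $\omega(T-v)+2\Theta$. Its $\omega$-derivative is $T-v+2r_*$. Integration by parts gives, for all $t$ and $M$,
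\begin{equation}\label{near}
|\partial_{r_*}^jZ^\alpha C_T|\le cT^p\big(1+\e|T-v+2r_*|\big)^{-M}.
\end{equation}

\emph{The far region $r\ge r_1=1/(z_0\omega_1)$.} Put $k=\sqrt{\omega^2-\mu^2}$ and $\eta=(2\omega^2-qQ\omega-\mu^2)/k$. By \eqref{I}, $1\le\omega/k\le L$. The function $\sqrt\Delta\,Y$ satisfies $f''+\big(k^2+2k\eta/r+O(r^{-2})\big)f=0$. Substitute
$$
Y_+=(4\pi k\Delta)^{-1/2}e^{i(kr+\eta\log kr)}F,\qquad z=\frac1{\omega_1r},\qquad\lambda=\frac\omega{\omega_1}.
$$
We get \eqref{Feq} with $z_1=0$ and $\tilde K=k/\omega_1+\eta z$, so Lemma \ref{ode} applies. We take $z_0$ so small that $z_0\delta\le d/2$ and $r_1\ge4$. With $Y_-=\bar Y_+$ we have $4\pi\im(\bar Y_\pm\Delta Y_\pm')=\pm1$. Therefore
\begin{equation}\label{AB}
Y=AY_++BY_-,\qquad |A|^2-|B|^2=\nu .
\end{equation}
Where $A\ne0$, the greybody factor is $G=1-|B/A|^2=\nu/|A|^2$.

\emph{The middle region $x\ge z_0\delta$, $r\le r_1$.} Here $x^2\le\Delta\le cx^2$, $|K|\le cx$ and $|V|\le c$. Hence $U=(Y,\Delta Y'/x)$ satisfies $U'=\mathcal AU$ with
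$$
|\mathcal A|\le p/x,\qquad \int|\partial_\omega^n\mathcal A|\,dx\le c_n\e^{-n}\quad(n\ge1).
$$
For the second bound we used $\partial_\omega K=r^2+a^2$ and $\delta,\omega_1\ge\e$. The propagator between $x'<x$, in either direction, is bounded by $(x/x')^p$. This bound is multiplicative, so in Duhamel's formula each $\omega$-derivative costs a factor $c/\e$ and does not change $p$. Since also $|r_*|+r\le c/\e$, we obtain
\begin{gather}
|\partial_\omega^nA|+|\partial_\omega^nB|\le c_nT^p\e^{-n},\label{ABest}\\
|\partial^\alpha C_T|\le cT^{p+|\alpha|}\big(1+\e|T-t|\big)^{-M}\quad\text{in the middle region}.\label{mid}
\end{gather}

In the far region write $C_T=C_{\rm out}+C_{\rm in}$, according to the two terms in \eqref{AB}. Their phases are $\psi_\pm=\omega(T-v)+\Theta\pm(kr+\eta\log kr)$, and
\begin{equation}\label{psi}
\partial_\omega\psi_\pm=T-t\pm\frac{\omega r}k+O\big(\omega_1^{-1}\log(2+\omega_1r)\big),\qquad |\partial_\omega^n\psi_\pm|\le c_nr\omega_1^{1-n}\quad(n\ge2).
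\end{equation}
The error term is $o(T+r)$. By \eqref{near}, \eqref{mid} and \eqref{psi}, only $C_{\rm out}$ survives as $t\to+\infty$. Thus $b(C_T)$ is the annihilation operator of the outgoing packet with profile $Ah$ emitted at time $T$.

Choose $\zeta\in C_0^\infty(-1,-\frac18)$ equal to $1$ on $[-\frac34,-\frac14]$. Choose $\zeta_\infty\in C_0^\infty(\frac1{4L},3)$ equal to $1$ on $[\frac1{2L},2]$. For $|t|\le\tau$ put
$$
C_H=\zeta(r_*/T)\,C_T,\qquad C_\infty=\zeta_\infty(r/T)\,C_{\rm in}.
$$
Since $\Delta\ge x^2$, we have $x\le c/T$ on the support of $C_H$. So this support lies in the near region.

\begin{lemma}\label{dec}
The norms $\|C_H\|_{1/2,j}$ and $\tn{C_\infty}$ are bounded by powers of $T$, and
\begin{gather}
\tn{C_T-C_H-C_\infty}\simeq0,\qquad \|PC_H\|_{-1/2,0}\simeq0,\qquad\|PC_\infty\|_{L^2}\simeq0,\label{d1}\\
\langle C_H,C_H\rangle_t\simeq\int\nu|h|^2d\omega,\qquad\langle C_\infty,C_\infty\rangle_t\simeq\int|Bh|^2d\omega\qquad(|t|\le\tau).\label{d2}
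\end{gather}
\end{lemma}

\begin{proof}
For $f$ supported in $0\le x\le d$ we have
\begin{equation}\label{amal}
\|f\|_{H^{1/2}}\le c\sum_{n\in\mathbb Z}\ \sup_{|r_*-n|\le1}\big(|f|+|\partial_{r_*}f|\big).
\end{equation}
To see this, split $f$ by a partition of unity with unit steps in $r_*$. On each step $\sigma$ varies by a bounded factor, since $|\partial_{r_*}\log\sigma|\le c$. Apply $\|f\|_{H^{1/2}}^2\le\|f\|_{L^2}\|f\|_{H^1}$ to each piece. The powers of $\sigma$ cancel, and \eqref{amal} follows.

Where $\zeta\ne1$ we have $|T+2r_*|\ge T/2$, and $\e T\ge T^\gamma$. So \eqref{near}, \eqref{mid} and \eqref{amal} give the bound for $C_H$, and show that $C_T-C_H$ is negligible for $r\le r_1$.

In the far region $|\partial_\omega\psi_+|\ge c(T+r)$. The same holds for $\psi_-$ where $\zeta_\infty\neq1$. Each integration by parts gains a factor $c/(\e(T+r))\le c(T+r)^{-\gamma}$. This proves the first and third relations in \eqref{d1}. The bound for $C_\infty$ follows from \eqref{ABest}. The rapid decay at both ends also shows that $C_T$ lies in the completion introduced in \S2.

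Next, $PC_H=[P,\zeta]C_T=\sigma^{-1}g$, where $g$ is negligible by \eqref{near} and is supported in $|r_*|\le T$. Thus the $L^1$ norm of $PC_H$ in $x$ is negligible, and its $L^2$ norm is at most $e^{cT}$. Splitting the Fourier integral at $|\xi|=e^{3cT}$, we find that its $H^{-1/2}$ norm is negligible.

For \eqref{d2}, apply current conservation to $C_T$ in $\{t'>t,\ -T<r_*<0\}$. The flux through $r_*=-T$ is negligible by \eqref{near}, and the charge tends to $0$ as $t'\to\infty$. The flux through $r_*=0$ for $t'<t$ is negligible by \eqref{mid}. By \eqref{flux}, \eqref{Wr} and Plancherel's formula, the flux through $r_*=0$ over all times is $\int\nu|h|^2d\omega$. Finally, the charge at $t'=t$ differs negligibly from $\langle C_H,C_H\rangle_t$. The same argument for $C_{\rm in}$ in $\{t'>t,\ r>r_1\}$, using \eqref{psi}, gives the second relation.
\end{proof}

Put
$$
\cP(\nu)=\frac{\nu}{e^{2\pi\nu/\kappa}-1}\quad(\kappa>0),\qquad \cP(\nu)=\max(-\nu,0)\quad(\kappa=0).
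$$
This function is continuous in $(\kappa,\nu)$, and $\cP(-\nu)=\cP(\nu)+\nu$. In \S4 and \S5 we prove, for all $M,j$ and $|t|\le\tau$,
\begin{gather}
\|C_H\|_{-M,j}\le cT^{p-M},\label{low}\\
\pm\langle C_H^\pm,C_H^\pm\rangle_t\simeq\int\cP(\mp\nu)|h|^2d\omega .\label{pm}
\end{gather}

\section{The case of non-extremal black holes}

In this section $\kappa T\ge T^{\gamma/2}$. Since $\Delta\ge2\kappa x$, we have $|r_*|\le c\kappa^{-1}\log(c/x)$ for $x\le d$. Hence, on the support of $C_H$,
\begin{equation}\label{small}
x\le ce^{-c'\kappa T}\simeq0 .
\end{equation}
Also $x/\sigma\le c/\kappa\le cT$. By \eqref{near}, the $L^2$ norms of $Z^\alpha C_H$ and $x\partial_xC_H$ are negligible for each $t$. This proves \eqref{low}.

It also shows that only the term $w\partial_x$ in \eqref{KG} matters:
$$
\langle C_H^\pm,C_H^\pm\rangle_t\simeq2\im\int w\chi_1^2\,\overline{\Pi^\pm C_H}\,\partial_x\Pi^\pm C_H\,dx\,dy .
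$$
We may replace $w\chi_1^2$ by $w_+$, because the difference is $O(|x|)$ and $x\partial_x$ commutes with $\Pi^\pm$. Therefore
\begin{equation}\label{Hhalf}
\pm\langle C_H^\pm,C_H^\pm\rangle_t\simeq\frac{w_+}\pi\int_{\pm\xi>0}|\xi|\,|\hat C_H|^2\,d\xi\,dy .
\end{equation}

We have $2K/\Delta=\nu/(\kappa x)+O(\kappa^{-2})$. Hence
$$
2\Theta=\frac\nu\kappa\log x+\phi(\omega)+O(x\kappa^{-2}),\qquad r_*=s+O(x\kappa^{-2}),\qquad s=\frac{\log x}{2\kappa}+\frac{\phi'}2,
$$
where $\phi$ is real and affine in $\omega$. Define
$$
f=(4\pi w_+)^{-1/2}\int hS_\omega\,e^{i\omega(T-t-r_+)+i\phi}\,x^{i\nu/\kappa}\,d\omega\quad(x>0),
$$
and $f=0$ for $x\le0$. On the support of $\zeta$, both $C_T-f$ and $\partial_{r_*}(C_T-f)$ are $O(T^px)$ by \eqref{Rest}. So $\zeta(C_T-f)$ is negligible in $H^{1/2}$, by \eqref{small} and \eqref{amal}.

The functions $f$ and $\partial_sf$ are $O\big(T^p(1+\e|T-t-r_++2s|)^{-M}\big)$ for all $x>0$, and $|T+2s|\ge T/4$ where $\zeta\ne1$. The proof of \eqref{amal} applies to the homogeneous $H^{1/2}$ norm on the whole half-line, with $s$ in place of $r_*$. Thus $(1-\zeta)f$ is negligible in that norm, and we may replace $C_H$ by $f$ in \eqref{Hhalf}.

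For $\xi\ne0$ we use
$$
\int_0^\infty e^{-i\xi x}x^{i\nu/\kappa}dx=\Gamma(1+i\nu/\kappa)\,(i\xi+0)^{-1-i\nu/\kappa}.
$$
For $\pm\xi>0$ the squared modulus of the right side is
$$
\frac{\pi\nu/\kappa}{\sinh(\pi\nu/\kappa)}\,\frac{e^{\pm\pi\nu/\kappa}}{\xi^2}=\frac{2\pi}{\kappa}\,\frac{\cP(\mp\nu)}{\xi^2}.
$$
Plancherel's formula in the variable $\kappa^{-1}\log|\xi|$ now gives
$$
\int_{\pm\xi>0}|\xi|\,|\hat f|^2d\xi\,dy=\frac{\pi}{w_+}\int\cP(\mp\nu)|h|^2d\omega .
$$
Together with \eqref{Hhalf}, this proves \eqref{pm}.

\section{The case of extremal and nearly extremal black holes}

In this section $\kappa T<T^{\gamma/2}$. Put $\beta=\kappa+1/T$. Then
\begin{equation}\label{beta}
\beta/\e\le2T^{-\gamma/2}.
\end{equation}
By \eqref{I}, $\nu$ has a fixed sign on $I$ and $|\nu|\ge\e/2$. In particular $\cP(|\nu|)\simeq0$.

On the support of $C_H$ we have $x\le c/T$, so $\sigma\le c\beta/T$ and $|\partial_x\sigma|\le c\beta$. By induction,
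\begin{equation}\label{sig}
|\partial_{r_*}^j\sigma|\le c_j\beta^j\sigma .
\end{equation}
The transform $\hat C_H$ is the integral over $\omega$ of $(4\pi w_+)^{-1/2}hS_\omega e^{i\omega(T-t-r_+)}J$, where
$$
J(\xi,\omega)=\int e^{i\psi}g\,\sigma\,dr_*,\qquad \psi=2\Theta-\xi x,\qquad g=\zeta(r_*/T)\,e^{-i\omega x}\bar R .
$$
From \eqref{Rest}, \eqref{sig} and $\sigma/\delta\le c\beta$ we get $|\partial_{r_*}^j(g\sigma)|\le c_j\beta^j\sigma$. The derivative of the phase is
$$
\partial_{r_*}\psi=\frac{2K}{r^2+a^2}-\xi\sigma=2\nu+O(1/T)-\xi\sigma .
$$

Let $\Omega=\{\xi:\nu\xi\le0\}\cup\{\xi:|\xi|\le T\}$. On the first set $2\nu$ and $-\xi\sigma$ have the same sign. On the second set $|\xi|\sigma\le c\beta$, which is much smaller than $|\nu|$. So for $\xi\in\Omega$
$$
|\partial_{r_*}\psi|\ge c(\e+|\xi|\sigma),\qquad |\partial_{r_*}^{j+1}\psi|\le c_j\beta^j|\partial_{r_*}\psi| .
$$
Integrating by parts $M$ times, we get
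$$
|J|\le c_M\Big(\frac\beta\e\Big)^M\int_{-T}^{-T/8}\sigma\Big(1+\frac{|\xi|\sigma}\e\Big)^{-M}dr_* .
$$
For $M\ge2$ the integrand has norm at most $c\e$ in $L^2\big((1+|\xi|)d\xi\big)$, uniformly in $r_*$. By Minkowski's inequality and \eqref{beta},
\begin{equation}\label{wrong}
\int_\Omega(1+|\xi|)\,|Z^\alpha\hat C_H|^2d\xi\simeq0
\end{equation}
uniformly in $t$ and $y$. Since $|\xi|>T$ outside $\Omega$, this proves \eqref{low}.

Suppose $\nu>0$. By \eqref{wrong}, $C_H^-$ and $\partial_tC_H^-$ are negligible in $H^{1/2}$, and the form \eqref{KG} is continuous in these norms. Using \eqref{d2} we get
$$
\langle C_H^-,C_H^-\rangle_t\simeq0,\qquad\langle C_H^+,C_H^+\rangle_t\simeq\int\nu|h|^2d\omega .
$$
If $\nu<0$, the roles of $C_H^+$ and $C_H^-$ are exchanged. Since $\cP(|\nu|)\simeq0$, this proves \eqref{pm} in both cases.

\medskip
{\bf Remark 5.1.} In \cite[\S5]{E} the limit for extremal RN is written as $I_1+I_2$, with $I_1=0$ and with $I_2\ne0$ unrelated to Hawking radiation. No such term appears above. In fact $I_2=0$, because its three contributions cancel. To check this we use, in this remark only, the notation of \cite[(5.17)--(5.20)]{E}. Put $g=t^\e e^{-at-i\tilde\xi_0/t}$ and $\Omega=(\eta_\rho^2+a^2)^{1/2}$. Then $|\tilde C_1^-+\tilde C_2^-|^2=|A_2-\Omega A_1|^2/2\Omega$. One integration by parts gives
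$$
A_2-\Omega A_1=-(\eta_\rho+\Omega)A_1+i\int_0^\infty e^{it\eta_\rho}f\,(\e/t-a)\,g\,dt,\qquad f=O(t^2).
$$
For $\eta_\rho<0$ we have $0<\eta_\rho+\Omega\le a\le\Omega$. By Plancherel's formula, the integral over $\eta_\rho<0$ is $O(a^{-2\e})$. The KG norm of the packet is a constant times $a^{1-2\e}$, so the normalized integral is $O(1/a)$.

\section{The Hawking radiation in an arbitrary Hadamard state}

We now combine the two cases. By \eqref{ann} and \eqref{low},
\begin{equation}\label{kill}
b(C_H^+)\Psi\simeq0,\qquad b(C_H^-)^*\Psi\simeq0 .
\end{equation}

The functions $C_H^\pm$ are approximate solutions. Indeed,
$$
\rho^2PC_H^\pm=\chi_1\Pi^\pm\rho^2PC_H+[\rho^2P,\chi_1\Pi^\pm]C_H .
$$
The projections $\Pi^\pm$ commute with $\partial_x$ and $Z$. Their kernels are smooth off the diagonal, and their commutators with smooth functions of $x$ have smooth kernels. Since $\chi_1=1$ near $[-d,d]$, the last term is bounded in $L^2$ by $c_M\|C_H\|_{-M,2}$ for each $M$. So $\|PC_H^\pm\|_{-1/2,0}\simeq0$, by \eqref{d1} and \eqref{low}. Now \eqref{com2} and \eqref{pm} give
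\begin{equation}\label{comm}
\pm[b(C_H^\pm),b(C_H^\pm)^*]\simeq\int\cP(\mp\nu)|h|^2d\omega .
\end{equation}

By \eqref{cont}, \eqref{d1} and \eqref{kill},
$$
b(C_T)\Psi\simeq b(C_H^-)\Psi+b(C_\infty)\Psi .
$$
For the first term,
$$
\|b(C_H^-)\Psi\|^2=\|b(C_H^-)^*\Psi\|^2-[b(C_H^-),b(C_H^-)^*]\simeq\int\cP(\nu)|h|^2d\omega .
$$
The supports of $C_H^\pm$ and $C_\infty$ are spacelike separated, so the corresponding operators commute. Hence the cross term is
$$
\big(b(C_H^-)\Psi,\,b(C_\infty)\Psi\big)=\big(b(C_\infty)^*\Psi,\,b(C_H^-)^*\Psi\big)\simeq0 .
$$
Here we used \eqref{kill} and the polynomial bound for $b(C_\infty)^*\Psi$. This determines $\langle N(C_T)\rangle$.

To find the characteristic function, put $b_0=b(C_H^+)+b(C_H^-)^*$. Then $b_0+b_0^*=b(C_H)+b(C_H)^*$ and $b_0\Psi\simeq0$. By \eqref{comm},
$$
s_0=[b_0,b_0^*]\simeq\int\big(\cP(\nu)+\cP(-\nu)\big)|h|^2d\omega .
$$
Let $F(\lambda)=\cW(\lambda C_H+C_\infty)$ and $W_\lambda=e^{i\lambda(b_0+b_0^*)}e^{i(b(C_\infty)+b(C_\infty)^*)}$, so that $F=(\Psi,W_\lambda\Psi)$. Since $[b_0,W_\lambda]=i\lambda s_0W_\lambda$, we have
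\begin{equation}\label{Fode}
F'=-\lambda s_0F+i(b_0\Psi,W_\lambda\Psi)+i(\Psi,W_\lambda b_0\Psi).
\end{equation}
The last two terms are bounded by $\|b_0\Psi\|$. Hence $F(1)\simeq e^{-s_0/2}F(0)$. Also $F(1)\simeq\cW(C_T)$ by \eqref{d1}. We have proved the following theorem.

\begin{theorem}\label{thm}
Let $a^2+Q^2\le1$, and let the field have any charge $q$ and mass $\mu\ge0$. Let $\Psi$ satisfy \eqref{H} and \eqref{G}; in particular, $\Psi$ may be any Hadamard state of polynomial growth. Let $T^{\gamma-1}\le\e\le1$, and let $h$ satisfy \eqref{I} and \eqref{h}. Then, as $T\to\infty$,
\begin{align}
\langle N(C_T)\rangle&=\int\cP(\nu)|h|^2d\omega+\langle N(C_\infty)\rangle+O(T^{-\infty}),\label{T1}\\
\cW(C_T)&=\exp\Big(-\frac12\int\big(\cP(\nu)+\cP(-\nu)\big)|h|^2d\omega\Big)\,\cW(C_\infty)+O(T^{-\infty}).\label{T2}
\end{align}
The errors are uniform in $a,Q,\e,I$. They depend on $h$ and $\Psi$ only through the constants in \eqref{h}, \eqref{H} and \eqref{G}.
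\end{theorem}

Since $\nu|h|^2=G|Ah|^2$ where $A\neq0$, formula \eqref{T1} is \eqref{main}. In the form \eqref{T1} no condition on the zeros of $A$ is needed.

We say that there is \emph{no incoming radiation} if $\langle N(C_\infty)\rangle\simeq0$. By \eqref{Ec}, the energy estimate in $r>3$ and Lemma \ref{dec}, we have $[b(C_\infty),b(C_\infty)^*]\simeq\int|Bh|^2d\omega$. So in this case the argument \eqref{Fode}, with $b(C_\infty)$ in place of $b_0$, gives $\cW(C_\infty)\simeq\exp(-\frac12\int|Bh|^2d\omega)$. By \eqref{AB}, $\cP(\nu)+\cP(-\nu)+|B|^2=2\cP(\nu)+|A|^2$. Applying \eqref{T2} to $zh$, we get:

\begin{corollary}\label{cor}
Suppose in addition that there is no incoming radiation and $\int|Ah|^2d\omega=1$. Put $\bar n=\int\cP(\nu)|h|^2d\omega$. Then, for $z$ in a bounded subset of $\mathbb C$,
$$
\langle N(C_T)\rangle=\bar n+O(T^{-\infty}),\qquad \cW(zC_T)=e^{-|z|^2(\bar n+1/2)}+O(T^{-\infty}).
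$$
\end{corollary}

The leading term is the characteristic function of the thermal state with probabilities $\bar n^j/(1+\bar n)^{j+1}$. For an extremal black hole,
$$
\bar n=\int_{\nu<0}\big(|B/A|^2-1\big)|Ah|^2d\omega ,
$$
which is the superradiant emission of \cite{U,Gi}.

\medskip
{\bf Remark 6.3.} For a neutral field on RN we have $\nu=\omega$ and $|A|^2\ge\omega\ge\e$. So normalizing a packet costs only a power of $T$, and every fixed outgoing profile in $C_0^\infty(\mu,\infty)$ is of the form $Ah$. If $\kappa>0$, we may take $\e=\kappa$ and $\omega$ comparable to $\kappa$, provided $T\ge\kappa^{-1/(1-\gamma)}$. Then $\bar n\ge cT^{-p}$ by \eqref{ABest}, so the relative error in the Planck law is also negligible.

\section{The Hawking radiation in the vacuum of a collapsing star}

Let the spacetime be $\mathbb R\times\mathbb R^3$, with uniformly spacelike slices $t=\mathrm{const}$. Let the metric and the potential be smooth with bounded derivatives. Besides the conditions of \S2, assume that they are those of Kerr--Newman for $r\ge r_0$ at all times, and that they do not depend on $t$ for $t\le-t_0$. In this stationary era let $\partial_t$ be uniformly timelike, and let the conserved energy satisfy
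\begin{equation}\label{en}
\mathcal E(u)=\langle u,i\partial_tu\rangle\ge c\int_{\mathbb R^3}\big(|\partial_tu|^2+|\nabla u|^2\big).
\end{equation}
The collapse itself is arbitrary and need not have any symmetry.

Such backgrounds exist for all $a,Q$ if $\mu>0$ or $|q|<1/2$. Take $r_0$ large, and cut off the potential and the deviation from the flat metric in $r<r_0/2$. The negative term in $\mathcal E$ is at most $(1+o(1))q^2\int_{r>r_0/2}|u|^2r^{-2}$. It is absorbed by the mass term or by Hardy's inequality. Then interpolate in time to the black hole, filled in smoothly near $r=0$. The resulting family depends smoothly on $(a,Q)$.

The operator $H=i\partial_t$ is self-adjoint and injective in the energy space of the stationary era. Let $\Psi$ be the ground state of that era, i.e.\ the quasi-free state with
$$
\|\langle u,\Phi\rangle\Psi\|^2=\mathcal E\big(u,|H|^{-1}1_{H<0}u\big),\qquad
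\|\langle u,\Phi\rangle^*\Psi\|^2=\mathcal E\big(u,|H|^{-1}1_{H>0}u\big).
$$
Both quantities are at most $\|u\|_{\mathcal E}\|H^{-1}u\|_{\mathcal E}$. By \eqref{en} and Hardy's inequality,
$$
\|H^{-1}u\|_{\mathcal E}=\sup_{u'}\frac{|\langle u,u'\rangle|}{\|u'\|_{\mathcal E}}\le c\big\|(1+r)(u,\nabla u,\partial_tu)\big\|_{L^2}.
$$
Energy estimates on the finite interval $[-t_0,\tau]$ now give \eqref{G}.

The vector valued distributions $\Phi\Psi$ and $\Phi^*\Psi$ solve the field equation and its conjugate. In the stationary era their time spectra lie in a half-line, and $\partial_t$ is timelike. So their wave front sets lie in one half of the null cone (cf.\ \cite{SV}). By propagation of singularities \cite{DH} this persists at later times, which gives \eqref{H}. The estimates involve a bounded time interval and, for each $M$, finitely many derivatives of the coefficients. They are therefore uniform over any family of models satisfying our assumptions uniformly.

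It remains to show that there is no incoming radiation. The support of $C_\infty$ lies in $r\ge T/4L$. By finite speed of propagation, $\langle N(C_\infty)\rangle$ is the same as for a star that remains stationary forever, so we compute it there. Continue $Y_-$ to $r\ge r_0$ by \eqref{Yeq}; the estimates of the middle region apply to it. Let $u=\chi_2(r)C_{\rm in}$, where $\chi_2=0$ for $r\le r_0+1$ and $\chi_2=1$ for $r\ge r_0+2$. Then $u-C_\infty$ is negligible for $|t|\le\tau$.

The function $F=Pu$ has compact support in $r$, decreases rapidly in $t$, and contains only positive frequencies. Hence $\Phi(F)\Psi=0$. By \eqref{psi}, $\chi u$ decreases rapidly in spacetime, so $\Phi(P(\chi u))\Psi=0$. Since $P(\chi u)=[P,\chi]u+\chi F$, we get
$$
\Phi([P,\chi]u)\Psi=\Phi\big((1-\chi)F\big)\Psi .
$$
As in \eqref{mid}, the derivatives of $(1-\chi)F$ are $O\big((T+|t|)^{-M}\big)$ for each $M$. By \eqref{G} and stationarity, the right side is negligible. Thus $b(C_\infty)\Psi\simeq0$, and we have proved:

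\begin{theorem}
The initial vacuum of such a collapsing star satisfies \eqref{H} and \eqref{G} and has no incoming radiation. Hence Corollary \ref{cor} holds for it, uniformly over families of models that satisfy the above assumptions uniformly.
\end{theorem}

For a neutral field and an extremal RN black hole, $\bar n=0$. So the number of particles in a late wave packet is $O(T^{-\infty})$ for every such collapse. This proves the conjecture of \cite{G} for smooth collapses of an initially stationary star.

\end{document}
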